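\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The structure of the extremal sets for analytic content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analytic content of a compact set $X\subset\RR^n$ is at least $n$ times the ratio of its volume to its perimeter. We describe the structure of the sets for which equality holds, with no assumption on their smoothness or topology. Up to a null set, such a set is the closure of an open set whose boundary is real analytic outside a compact set of volume zero. This is sharp: every compact set of volume zero lies in the singular set of an explicit extremal set. In the plane we give a necessary and sufficient condition for equality. We also prove that an extremal domain bounded by finitely many rectifiable Jordan curves has analytic boundary, which confirms a regularity conjecture of Abanov, B\'en\'eteau, Khavinson and Teodorescu.
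\end{abstract}

\maketitle

\section{Introduction}

This paper studies the case of equality in the isoperimetric lower bound for analytic content, for arbitrary compact sets and in every dimension $n\ge2$. A vector field $f$ is \emph{harmonic} if $\dv f=0$ and $\p_if_k=\p_kf_i$ for all $i,k$.

\begin{definition}[\cite{GaKh,GuKh}]
The analytic content of a compact set $X\subset\RR^n$ is
$$\lambda(X):=\inf_f\ \max_{x\in X}|x-f(x)|,$$
where $f$ runs over the vector fields harmonic near $X$.
\end{definition}

In the plane, harmonic fields are the conjugates of analytic functions. So $\lambda(X)$ is the uniform distance from $\bar z$ to $R(X)$, the closure of the rational functions with poles off $X$.

Let $|X|$ be the volume of $X$, let $\p^*X$ be its reduced boundary with outer normal $\nu$, and let $P(X)=\HH^{n-1}(\p^*X)$ be its perimeter in the sense of De Giorgi \cite{AFP}. Then
\begin{equation}\label{geo}
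\frac{n|X|}{P(X)}\le\lambda(X)\le\left(\frac{|X|}{|B_1|}\right)^{1/n}.
\end{equation}
The lower bound is due to Khavinson \cite{Kh84} and, for $n>2$, to Gustafsson and Khavinson \cite{GuKh}. For the upper bound, see \cite{GaKh} in the plane and \cite{GGS} in space. Together they give the isoperimetric inequality. The following problem goes back to \cite{Kh84,K87}.

\begin{question}
Which compact sets give equality on the left of \eqref{geo}?
\end{question}

If $|X|=0$ or $P(X)=\infty$, equality just says that $\lambda(X)=0$. From now on we assume $|X|>0$ and $P(X)<\infty$, we put
$$\ell:=n|X|/P(X),$$
and we call $X$ \emph{extremal} if $\lambda(X)=\ell$. For smooth sets the Question is a free boundary problem of Serrin's type.

\begin{thm}[\cite{K87,GuKh}]\label{known}
The closure of a bounded domain $\Omega$ with analytic boundary components $\Gamma_1,\dots,\Gamma_N$ is extremal if and only if, for some constants $c_k$, there is a solution of
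\begin{equation}\label{bvp}
\Delta u=n\ \text{ in }\Omega,\qquad \p_\nu u=\ell\ \text{ on }\p\Omega,\qquad u=c_k\ \text{ on }\Gamma_k.
\end{equation}
\end{thm}

Balls and spherical shells are extremal. It was long conjectured that there are no other smooth examples, and \cite{ABKT} states this as a theorem for $n=2$. That statement cannot be correct: Kamburov and Sciaraffia \cite{KS} found non-radial ring domains solving \eqref{bvp} in every dimension. Planar ring domains have since been studied through integrable systems by Cerezo, Fern\'andez and Mira \cite{CFM}. We do not use the classification claimed in \cite{ABKT}.

All this work assumes finite connectivity and a smooth boundary. The authors of \cite[\S5, (I) and (II)]{ABKT} conjectured that extremality itself forces a rectifiable boundary to be regular, and they asked the same in $\RR^n$. Beyond that lie infinitely connected sets, such as the Swiss cheeses of rational approximation. We treat all of these together.

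Let $u$ be the Newtonian potential with
\begin{equation}\label{pot}
\Delta u=n\chi_X-\ell\,\HH^{n-1}|_{\p^*X}\quad\text{in }\RR^n.
\end{equation}

\begin{thm}\label{criterion}
If $X$ is extremal, then
\begin{equation}\label{grad}
|\nabla u|\le\ell\,\chi_X\quad\text{a.e.\ in }\RR^n.
\end{equation}
For $n=2$, condition \eqref{grad} is also sufficient.
\end{thm}

Let $K\subset X$ be the support of the measure $\chi_X\,dx$, and let $\Omega$ be the interior of $K$. Our main result is the following.

\begin{thm}\label{main}
Let $X\subset\RR^n$ be extremal or, more generally, satisfy \eqref{grad}. Then:

(i) $K=\overline\Omega$ and $|X\setminus\Omega|=0$.

(ii) $\Gamma:=\p^*X$ is relatively open in $\p K$ and is a real analytic hypersurface, with $\Omega$ on one side. We have $\Delta u=n$ in $\Omega$, and $u$ is analytic up to $\Gamma$, locally constant on $\Gamma$, and satisfies $\p_\nu u=\ell$ there.

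(iii) The compact \emph{singular set} $\Sigma:=\p K\setminus\Gamma$ has volume zero. At $\HH^{n-1}$-almost every point of $\Sigma$, the function $u$ is differentiable and $\nabla u=0$.
\end{thm}

In particular, no Swiss cheese (a compact set with empty interior) is extremal. Such sets do come arbitrarily close to equality, as one sees by removing from a disk a dense family of disks of small total circumference. Note also that $P(X)\le\HH^{n-1}(\p X)$. So if $\lambda(X)=n|X|/\HH^{n-1}(\p X)>0$, then $X$ is extremal and $\HH^{n-1}(\Sigma)=0$.

For finitely connected planar sets the singular set can be described completely.

\begin{thm}\label{finite}
Let $X\subset\CC$ be extremal, and let $\CC\setminus X$ have finitely many components. Then $\Sigma$ is finite. Near each point of $\Sigma$, the set $K$ is the union of two closed regions, each bounded by an analytic arc, which are tangent at that point and otherwise disjoint.

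If $X$ is the closure of a domain bounded by finitely many disjoint rectifiable Jordan curves, then these curves are real analytic.
\end{thm}

Two tangent disks of equal radius show that contact points occur. Without finite connectivity, the size estimate in Theorem \ref{main} cannot be improved.

\begin{thm}\label{examples}
For every compact set $Z\subset\RR^n$ of volume zero and every $\ell>0$ there is a connected extremal set $X$ with $\lambda(X)=\ell$ and $Z\subset\Sigma$.
\end{thm}

The closest earlier results concern functions that vanish on the whole complement of the domain. For these there are the flatness theorems of Alt and Caffarelli \cite{AC} and De Silva \cite{DS}, the theory of stationary solutions of Weiss \cite{We} and of Kriventsov and Weiss \cite{KW}, and the proof of Serrin's theorem for rough domains by Figalli and Zhang \cite{FZ}. Zhang \cite{Zh} has constructed non-Smirnov Jordan domains for which the potential \eqref{pot} vanishes outside the domain. Hence the gradient bound inside $X$ cannot be omitted from \eqref{grad}.

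In our problem $u$ takes a different, unknown value on each hole. Holes may accumulate on the smooth part of the boundary or even be dense, as far as we know in advance, and Weiss's monotonicity formula does not apply. The main task is to exclude small holes wherever $\nabla u$ is not small.

Section \ref{red} derives the free boundary problem and a balance of forces. Section \ref{holes} uses that balance to exclude holes in the interior. Section \ref{reg} proves Theorem \ref{main}. The planar results are proved in Section \ref{plane} and Theorem \ref{examples} in Section \ref{inf}. Section \ref{concl} lists what remains open.

\section{Reduction to a free boundary problem}\label{red}

\subsection{The extremal potential}
We first prove that \eqref{grad} is necessary. Let $\mu=\HH^{n-1}|_{\p^*X}$. If $f$ is harmonic near $X$ and $V=x-f$, the Gauss--Green formula gives
\begin{equation}\label{gg}
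\dv(\chi_XV)=n\chi_X-(V\cdot\nu)\mu,\qquad
\p_i(\chi_XV^k)-\p_k(\chi_XV^i)=(V^i\nu_k-V^k\nu_i)\mu.
\end{equation}
In particular $\int V\cdot\nu\,d\mu=n|X|=\ell P(X)$, which proves $\lambda(X)\ge\ell$.

If $X$ is extremal, take such fields $V_j$ with $\max_X|V_j|\to\ell$. Then
$$\int|V_j-\ell\nu|^2d\mu=\int|V_j|^2d\mu-\ell^2P(X)\to0.$$
Let $W$ be a weak-$*$ limit of $\chi_XV_j$ in $L^\infty$, so that $|W|\le\ell\chi_X$. By \eqref{gg}, $W$ is curl free and $\dv W=\Delta u$. The field $W-\nabla u$ is harmonic in $\RR^n$ and vanishes at infinity. Hence $W=\nabla u$, and \eqref{grad} follows.

\subsection{The balance of forces}
We normalize by $w=-u/\ell$ and $h=n/\ell$, and work in a class that is closed under limits. Put $Q(\xi)=\xi\otimes\xi-\frac12|\xi|^2I$, so that $\dv Q(\nabla g)=\Delta g\,\nabla g$ for smooth $g$.

\begin{definition}
Let $D\subset\RR^n$ be open and let $h\ge0$. Let $w$ be locally Lipschitz in $D$, let $E$ have locally finite perimeter in $D$, and write $\chi=\chi_E$. The pair $(w,E)$ is a \emph{solution} in $D$ if
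\begin{gather}
|\nabla w|\le\chi\quad\text{a.e.},\label{S1}\\
\mu:=\Delta w+h\chi\ \text{ is a measure, and }\ \mu\ge|D\chi|,\label{S2}\\
\dv\left(Q(\nabla w)-\tfrac12\chi I\right)=-h\nabla w.\label{S3}
\end{gather}
We denote by $K$ the support of $\chi\,dx$ in $D$.
\end{definition}

Off $K$ the function $w$ is locally constant. In the plane, $w$ is the stream function of a flow of constant vorticity around stagnant cavities, and \eqref{S3} is conservation of momentum.

The rescaled pair $\big((w(x_0+rx)-w(x_0))/r,\ (E-x_0)/r\big)$ is a solution with $hr$ in place of $h$. A \emph{blow-up} at $x_0$ is a limit of such pairs along a sequence $r\to0$. For a unit vector $e$, we call $\big((x\cdot e)^+,\{x\cdot e>0\}\big)$ a \emph{half-space solution}.

\begin{lemma}\label{station}
Suppose \eqref{S1} holds, and \eqref{S2} holds with $\mu=|D\chi|$. Then $(w,E)$ is a solution, and its blow-up at every point of $\p^*E$ is a half-space solution.
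\end{lemma}

\begin{proof}
Let $x_0\in\p^*E$ have inner normal $e=e(x_0)$. By De Giorgi's theorem the rescaled sets tend to $\{x\cdot e>0\}$, and the rescaled measures tend to $\HH^{n-1}|_{\{x\cdot e=0\}}$. If $w_0$ is a limit of the rescaled functions, then $w_0-(x\cdot e)^+$ is harmonic and vanishes on a half-space. So $w_0=(x\cdot e)^+$.

Let $\eta_\e$ be a radial mollifier, let $w^\e=\eta_\e*w$, and let $Y$ be a test field. Then
$$\int Q(\nabla w^\e):DY\,dx=-\int\eta_\e*(Y\cdot\nabla w^\e)\,d\mu+h\int(\eta_\e*\chi)\,Y\cdot\nabla w^\e\,dx.$$
By the first paragraph, $\eta_\e*(Y\cdot\nabla w^\e)$ converges boundedly to $\frac12Y\cdot e$ at every point of $\p^*E$. Since $\int Y\cdot e\,d\mu=-\int\chi\dv Y\,dx$, the limit $\e\to0$ gives \eqref{S3}.
\end{proof}

Thus \eqref{grad} implies that $(-u/\ell,X)$ is a solution in $\RR^n$. In Sections \ref{red}--\ref{reg}, the constants $c,C$ depend only on $n$.

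\begin{lemma}\label{dens}
Let $(w,E)$ be a solution in $D\supset B_r(x)$, with $hr\le1$. Then $\mu(B_r(x))\le Cr^{n-1}$. If $x\in K$, then $|E\cap B_r(x)|\ge cr^n$.
\end{lemma}

\begin{proof}
Let $m(s)=|E\cap B_s(x)|$. By \eqref{S1} and \eqref{S2}, $\mu(B_s(x))\le m'(s)+hm(s)$ for a.e.\ $s<r$. This proves the first claim. Put $\omega=|B_1|$. The isoperimetric inequality gives
$$n\omega^{1/n}m^{1-1/n}\le P(E\cap B_s(x))\le2m'+hm\le 2m'+\omega^{1/n}m^{1-1/n}.$$
If $x\in K$, then $m>0$, and so $(m^{1/n})'\ge c$.
\end{proof}

\begin{lemma}\label{compact}
Let $(w_j,E_j)$ be solutions in $D$, with $h_j\to h$ and $w_j$ locally uniformly bounded. Then a subsequence converges to a solution $(w,E)$, in the sense that $w_j\to w$ locally uniformly and in $W^{1,2}_{\rm loc}$, $\chi_j\to\chi$ in $L^1_{\rm loc}$, and $\mu_j\to\mu$ weakly. If $x_j\in K_j$ and $x_j\to x\in D$, then $x\in K$.
\end{lemma}

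\begin{proof}
By Lemma \ref{dens}, $w_j$ and $\chi_j$ have subsequences converging locally uniformly and in $L^1_{\rm loc}$ respectively. The measures $\Delta(w_j-w)$ are locally bounded. Testing them with $\zeta^2(w_j-w)$, where $\zeta$ is a cutoff function, shows that $\nabla w_j\to\nabla w$ in $L^2_{\rm loc}$. So \eqref{S1}--\eqref{S3} pass to the limit. The last claim follows from the density bound.
\end{proof}

In particular blow-ups exist and are solutions in $\RR^n$ with $h=0$. By a diagonal argument, a blow-up at $0$ of a blow-up at $x_0$ is again a blow-up at $x_0$.

\begin{lemma}\label{half}
Let $x_0\in K$. If some blow-up $(w_0,E_0)$ at $x_0$ has $K_0\subset\{x\cdot e\ge0\}$, then $\big((x\cdot e)^+,\{x\cdot e>0\}\big)$ is a blow-up at $x_0$.
\end{lemma}

\begin{proof}
Take $e=e_n$. Then $w_0=0$ for $x_n\le0$, and Green's formula gives
$$\frac{d}{dr}\left(r^{-n-1}\int_{\p B_r}w_0\,x_n^+\right)=r^{-n-1}\int_{B_r}x_n^+\,d\mu_0.$$
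The quantity in parentheses is bounded, so $r^{-n}\int_{B_r}x_n^+d\mu_0\to0$ as $r\to0$. Hence a blow-up $(w_1,E_1)$ of $(w_0,E_0)$ at $0$ has $\mu_1=0$ in $\{x_n>0\}$.

In that half-space $w_1$ is harmonic and Lipschitz with zero boundary values, so $w_1=ax_n^+$. Also $\chi_1$ is constant there by \eqref{S2}, and the constant is $1$ because $0\in K_1$. The $n$-th component of \eqref{S3} now gives $a^2=1$, and $\mu_1\ge0$ gives $a=1$.
\end{proof}

\section{Absence of holes away from stagnation points}\label{holes}

Holes act as charges of one sign, and a cloud of such charges cannot be at rest in a nonzero field. A relation of this kind, of the form $\mu\nabla w=0$, appears in the work of Sandier and Serfaty \cite{SS} on Ginzburg--Landau vortices. We need the following quantitative version.

\begin{thm}\label{interior}
For every $a>0$ there is $\e=\e(n,a)>0$ with the following property. Let $(w,E)$ be a solution in $B_1$ with $h\le\e$. Suppose that $w$ differs by at most $\e$ in $B_1$ from an affine function with gradient $p$, where $|p|\ge a$. Then $\mu(B_{1/2})=0$ and $B_{1/2}\subset K$.
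\end{thm}

\begin{proof}
Put $\sigma=\mu+h(1-\chi)\,dx\ge0$, so that $\Delta w=\sigma-h$. Let $e=p/|p|$ and $\beta=1/(n+1)$. Fix $x_0\in B_{1/2}$; until the last paragraph all balls are centered at $x_0$. For $r\le1/4$ let $g_r$ solve $\Delta g_r=-h$ in $B_r$ with $g_r=w$ on $\p B_r$, and put $\theta(r)=r^{1-n}\sigma(B_r)$. We claim that if $\p_eg_r\ge a/2$ in $B_{r/2}$, then
\begin{equation}\label{decay}
\theta(r/4)\le C_a\theta(r)^{1+\beta},\qquad |\nabla g_{r/4}-\nabla g_r|\le C\theta(r)^\beta\ \text{ in }B_{r/8}.
\end{equation}

Rescale so that $r=1$, and write $g=g_1$, $\theta=\theta(1)$ and $v=w-g$. Then $-v$ is the Green potential of $\sigma$ in $B_1$, so $\|v\|_{L^1(B_1)}\le C\theta$. Also $|v|+|\nabla v|\le C$ in $B_{7/8}$. These two bounds give $|v|\le C\theta^\beta$ in $B_{3/4}$. The function $g_{1/4}-g$ is harmonic in $B_{1/4}$ with boundary values $v$, so the second inequality in \eqref{decay} follows.

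Let $\zeta$ be a cutoff function supported in $B_{3/4}$ and equal to $1$ on $B_{1/2}$. Then
\begin{equation}\label{cacc}
\int_{B_{1/2}}|\nabla v|^2\le\int\zeta^2|\nabla v|^2=-\int\zeta^2v\,d\sigma+\frac12\int v^2\Delta(\zeta^2)\le C\theta^{1+\beta}.
\end{equation}
Since $g$ is smooth, we may expand $Q(\nabla g+\nabla v)$ to get
$$\dv Q(\nabla w)=-h\nabla g+(\sigma\nabla g-h\nabla v)+\dv Q(\nabla v).$$
Comparison with \eqref{S3} gives
$$\sigma\nabla g=-\dv\left(Q(\nabla v)+\tfrac12(1-\chi)I\right).$$
Almost everywhere off $E$ we have $\nabla v=-\nabla g$, so $1-\chi\le4a^{-2}|\nabla v|^2$ in $B_{1/2}$. Test the last identity with $\zeta_1e$, where $\zeta_1\ge0$ is supported in $B_{1/2}$ and equals $1$ on $B_{1/4}$. We obtain $\sigma(B_{1/4})\le C_a\int_{B_{1/2}}|\nabla v|^2$. With \eqref{cacc}, this proves \eqref{decay}.

Return to the original scale and let $\theta_k=\theta(4^{-k})$. Testing $\Delta w=\sigma-h$ with a cutoff function gives $\theta_1\le C\e$, and interior estimates give $|\nabla g_{1/4}-p|\le C\e$ in $B_{1/8}$. Take $\e$ so small that $C_a\theta_1^\beta\le1/2$ and $C\e+C\sum_{k\ge0}(2^{-k}\theta_1)^\beta\le a/2$. By induction, \eqref{decay} applies at every scale $4^{-k}$, and $\theta_{k+1}\le C_a\theta_k^{1+\beta}\le\theta_k/2$.

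It follows that $\sigma(B_r(x_0))=o(r^n)$. This holds at every $x_0\in B_{1/2}(0)$, so $\sigma$ vanishes in that ball. By \eqref{S2}, $\chi$ is constant there. The constant is $1$ because $w$ is not constant.
\end{proof}

\section{Regularity of the free boundary}\label{reg}

We follow the improvement of flatness scheme of De Silva \cite{DS}, but we must allow holes in a thin layer along the boundary. Her boundary Harnack inequality is replaced by the monotonicity of $x_n-w^+$ in $x_n$, which comes from \eqref{S1}.

\begin{definition}
Write $t=(x-x_0)\cdot e$. A solution is \emph{$\e$-flat} in $B_r(x_0)$ in the direction $e$ if the following hold in that ball:

(a) the set $\{t<-\e r\}$ does not meet $K$, and $w=0$ on it;

(b) $w^+\ge t-\e r$.
\end{definition}

For small $\e$, (a) and the Lipschitz bound also give
\begin{equation}\label{upper}
w^+\le(t+\e r)^+\quad\text{in }B_{3r/4}(x_0).
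\end{equation}

\begin{lemma}\label{improve}
There are $\e_0>0$ and $\rho\in(0,1/4]$, depending only on $n$, with the following property. Let a solution be $\e$-flat in $B_1$ in the direction $e$, with $\e\le\e_0$, $h\le\e^2$, $0\in K$ and $w(0)=0$. Then it is $\e/2$-flat in $B_\rho$ in a direction $e'$ with $|e'-e|\le C\e$.
\end{lemma}

\begin{proof}
Let $B=B_{3/4}$, $B^+=B\cap\{x_n>0\}$ and $H=B\cap\{x_n\ge0\}$. Choose $\rho\le 1/4$ so that every harmonic function $G$ in $B$ with $|G|\le1$ satisfies
$$|G(x)-G(0)-\nabla G(0)\cdot x|\le\rho/8\quad\text{in }B_\rho.$$
Let $(w_j,E_j)$ satisfy the hypotheses with $e=e_n$ and $\e_j\to0$. It suffices to prove the conclusion along a subsequence. Put
$$f_j=(x_n-w_j^+)/\e_j.$$
Then $f_j$ is nondecreasing in $x_n$. We have $f_j\le1$ in $B$, and $f_j\ge-1$ in $B\cap\{x_n\ge-\e_j\}$, a set which contains $K_j\cap B$.

\emph{Step 1: the limit.} On a compact subset of $B^+$ we have $w_j>0$ and $|w_j-x_n|\le\e_j$ for large $j$. By Theorem \ref{interior}, such a subset eventually lies in the interior of $K_j$, and $\Delta f_j=h_j/\e_j\to0$ on it. So a subsequence of $f_j$ converges locally uniformly in $B^+$ to a harmonic function $F$, with $|F|\le1$ and $\p_nF\ge0$. For $x\in H$ put
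$$F_*(x)=\lim_{\delta\to0}\ \liminf_{j\to\infty}\ \inf_{K_j\cap B_\delta(x)}f_j.$$
This function is lower semicontinuous, satisfies $|F_*|\le1$, and equals $F$ in $B^+$.

\emph{Step 2: a barrier.} Let $\bar x\in H$ with $\bar x_n=0$, and let $\Pi$ be smooth with $\Delta\Pi(\bar x)>0$ and $\p_n\Pi(\bar x)>0$. We show that $F_*-\Pi$ cannot have a strict local minimum on $H$ at $\bar x$.

Suppose it does. Fix a small closed vertical cylinder $S$ centered at $\bar x$. Along a subsequence, $f_j-\Pi$ attains its minimum $c_j$ over $K_j\cap S$ at points $x_j\to\bar x$. Fix a large $j$ and put $\psi=x_n-\e_j(\Pi+c_j)$. Then $w_j^+\le\psi$ on $K_j\cap S$, with equality at $x_j$. Moreover
$$\p_n\psi>0,\qquad|\nabla\psi|<1,\qquad\Delta\psi<-h_j\quad\text{in }S.$$
From a point of $S\setminus K_j$, move vertically down until reaching either $K_j$ or the bottom of $S$. On the bottom $w_j=0$. Along the way $w_j$ is constant and $\psi$ decreases. Therefore $w_j^+\le\psi^+$ in all of $S$.

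If $\psi(x_j)>0$, then $w_j-\psi$ has a local maximum at $x_j$. This is impossible, since $\Delta(w_j-\psi)\ge-h_j-\Delta\psi>0$.

So $\psi(x_j)=0$. The set $S\cap\{\psi<0\}$ does not meet $K_j$, and each of its points is joined within it to the bottom of $S$. Hence $w_j=0$ on this set, and $w_j(x_j)=0$. By Lemma \ref{half}, some blow-up of $w_j$ at $x_j$ is $(x\cdot\bar e)^+$, where $\bar e=\nabla\psi(x_j)/|\nabla\psi(x_j)|$. This contradicts $w_j\le\psi^+$ and $|\nabla\psi(x_j)|<1$.

\emph{Step 3: the even extension $G$ of $F_*$ to $B$ is harmonic.} We first show that $G$ is superharmonic. If not, $G-\Pi$ has a strict local minimum at some $\bar x$, where $\Pi$ is smooth and $\Delta\Pi(\bar x)>0$. Necessarily $\bar x_n=0$. Averaging $\Pi$ with its reflection, we may assume that $\Pi$ is even in $x_n$. For small $s>0$, the function $F_*-\Pi-sx_n$ has a local minimum on $H$ at a point $y$ near $\bar x$. Since $F$ is harmonic, $y_n=0$. Then $\Pi+sx_n-|x-y|^4$ contradicts Step 2.

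On the other hand, the functions $F(x',|x_n|+\delta)$ are subharmonic, because $\p_nF\ge0$. They converge to $G$ boundedly a.e.\ as $\delta\to0$. Thus $\Delta G=0$ as a distribution. A superharmonic function equals the limit of its ball averages at every point, so $G$ is harmonic.

\emph{Step 4: conclusion.} By the definition of $F_*$ and the continuity of $G$,
$$f_j\ge G-o(1)\quad\text{on }K_j\cap B_{1/2}.$$
Monotonicity gives $f_j(x)\le f_j(x',\max\{x_n,\delta\})$. Letting $j\to\infty$ and then $\delta\to0$, we get
$$f_j(x)\le G(x',x_n^+)+o(1)\quad\text{on }B_{1/2}.$$
Since $0\in K_j$ and $f_j(0)=0$, we have $G(0)=0$. Since $G$ is even, $\nabla G(0)=(q,0)$ with $|q|\le C$. Hence, for large $j$,
$$f_j\le q\cdot x'+\rho/4\ \text{ on }B_\rho,\qquad f_j\ge q\cdot x'-\rho/4\ \text{ on }K_j\cap B_\rho.$$
Let $e'$ be the unit vector in the direction of $(-\e_jq,1)$. It differs from that vector by $O(\e_j^2)$. The first inequality gives $w_j^+\ge x\cdot e'-\e_j\rho/2$ in $B_\rho$. The second, together with $w_j^+\ge0$, shows that $K_j$ does not meet $B_\rho\cap\{x\cdot e'<-\e_j\rho/2\}$. This set is connected and contains the point $-\rho e_n/2$, where $w_j=0$. So $w_j$ vanishes on it.
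\end{proof}

\begin{thm}\label{flat}
Let $(w,E)$ be a solution, and suppose that some blow-up at $x_0$ is a half-space solution. Then, near $x_0$, the set $K$ is the closed region on one side of a real analytic hypersurface through $x_0$. In the interior of this region $\Delta w=-h$. The function $w$ is analytic up to the hypersurface and constant on it, and $\nabla w$ equals the inner unit normal there.
\end{thm}

\begin{proof}
Let $\delta$ be small. By Lemma \ref{compact}, after rescaling, rotating and adding a constant to $w$, we may assume that $x_0=0$, that $h\le\delta^2$, and that the solution is $\delta$-flat in $B_1$ in the direction $e_n$.

For $|x'|<1/8$, let $y=(x',\gamma(x'))$ be the lowest point of $K\cap B_1$ on the vertical line through $(x',0)$. On this line $w=0$ below height $-\delta$ and $w>0$ above height $\delta$. So $y$ exists, $|\gamma|\le\delta$ and $w(y)=0$. The solution is $4\delta$-flat in $B_{1/2}(y)$, and Lemma \ref{improve} can be iterated at $y$.

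Let $\rho^\alpha=1/2$. The directions converge to a unit vector $e(y)$ with $|e(y)-e_n|\le C\delta$. Using \eqref{upper}, we obtain for $|x-y|<3/8$
\begin{equation}\label{c1a}
\begin{gathered}
\left|w^+(x)-\big((x-y)\cdot e(y)\big)^+\right|\le C\delta|x-y|^{1+\alpha},\\
(x-y)\cdot e(y)\ge-C\delta|x-y|^{1+\alpha}\quad\text{if }x\in K.
\end{gathered}
\end{equation}
Let $x=y+se_n$ with $0<s<1/4$. In $B_{s/2}(x)$, the function $w$ is positive and lies within $C\delta s$ of an affine function with unit gradient. By Theorem \ref{interior}, $x$ is interior to $K$ and $\mu=0$ near $x$. So in the cylinder $\{|x'|<1/8,\ |x_n|<1/8\}$ we have $K=\{x_n\ge\gamma(x')\}$, and $\Delta w=-h$ above the graph.

For two points $y,\tilde y$ of the graph, \eqref{c1a} gives $|(\tilde y-y)\cdot e(y)|\le C\delta|\tilde y-y|^{1+\alpha}$. Hence $\gamma\in C^{1,\alpha}$. By Schauder theory $w$ is $C^{1,\alpha}$ up to the graph, and $\nabla w(y)=e(y)$ is the inner unit normal.

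The rest is classical. The hodograph transform $x_n=v(x',w)$ gives a $C^{1,\alpha}$ solution $v$ of $\dv DL(\nabla v)=h$ in a half-ball, with $L_{p_n}(\nabla v)=0$ on the flat side. Here $L(p)=(1+|p|^2)/(2p_n)$, which is uniformly convex near $e_n$. Schauder estimates for tangential difference quotients give $v\in C^{2,\alpha}$. A $C^2$ solution of this overdetermined problem has analytic free boundary, and is analytic up to it, by the theorem of Kinderlehrer and Nirenberg \cite{KN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply the above to $(w,E)=(-u/\ell,X)$, for which $\mu=\HH^{n-1}|_\Gamma$. By Lemma \ref{station}, Theorem \ref{flat} applies at every point of $\Gamma$. Nearby points of $\p K$ are then smooth boundary points, so they belong to $\Gamma$. This proves (ii).

Since $\mu(\Sigma)=0$, we have $\mu(B_r(x))=o(r^{n-1})$ for $\HH^{n-1}$-a.e.\ $x\in\Sigma$ \cite[Theorem 2.56]{AFP}. At such a point every blow-up of $w$ is harmonic and Lipschitz in $\RR^n$, hence linear. If one of them were nonzero, Theorem \ref{interior} would make $x$ an interior point of $K$. So all of them vanish, which means that $w$ is differentiable at $x$ with $\nabla w(x)=0$.

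In particular $\nabla w=0$ Lebesgue-a.e.\ on $\Sigma$. Now, if $\Delta w$ is a locally finite measure, its absolutely continuous part vanishes a.e.\ on $\{\nabla w=0\}$ \cite[Theorem 1.1]{APR}. Here that part is $-h\chi_X$, with $h>0$, and $\Sigma\subset X$. Therefore $|\Sigma|=0$, which proves (iii).

It follows that $|X\setminus\Omega|=|\p K|=0$. Every ball centered on $K$ meets $X$ in positive volume, so it meets $\Omega$. This proves (i).
\end{proof}

\section{Solution for the planar case}\label{plane}

In this section $n=2$, the set $X$ satisfies \eqref{grad}, and constants may depend on $X$. As before, $w=-u/\ell$ and $\mu=\HH^1|_\Gamma$.

\subsection{Sufficiency of the gradient bound}
Let $T\sigma(z)=\frac1\pi\int\frac{d\sigma(\zeta)}{z-\zeta}$, so that $\bar\p T\sigma=\sigma$. We use three known results.

(A) A measure $m$ on a compact set $Y$ annihilates $R(Y)$ if and only if $Tm=0$ off $Y$. In that case $T(gm)=g\,Tm$ a.e.\ for every $g\in R(Y)$. See \cite[Ch.~II]{Gam}.

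(B) (Davie \cite{Da}; see also \cite{GG}.) Let $Y$ be compact with $|\p Y|=0$. If a bounded sequence in $R(Y)$ converges to $g$ a.e.\ on $Y$, then there are $g_k\in R(Y)$ with $\max_Y|g_k|\le\|g\|_{L^\infty(Y)}$ and $g_k\to g$ a.e.\ on $Y$.

(C) (Melnikov, Verdera, Tolsa; see \cite[Ch.~3 and 4]{To}.) Let $\sigma\ge0$ have compact support and satisfy $\sigma(B_r(z))\le Ar$ for all disks. Let $c^2(\sigma)$ be the integral with respect to $\sigma\times\sigma\times\sigma$ of the inverse square of the circumradius of three points. If $|T\sigma|\le A$ a.e., then $c^2(\sigma)\le CA^2\|\sigma\|$. If $c^2(\sigma)\le A^2\|\sigma\|$, then the support of $\sigma$ carries a measure $\tau\ge0$ with $\|\tau\|=\|\sigma\|$ and $|T\tau|\le CA$ a.e.

On $\Omega$ define $\varphi=\bar z-2\p u$. This function is analytic, and $|\bar z-\varphi|\le\ell$. It need not be continuous on $K$.

\begin{lemma}\label{approx}
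Some bounded sequence in $R(K)$ converges to $\varphi$ pointwise on $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{pot}, $2\p u=T\chi_K-\frac\ell2T\mu$, so $T\mu$ is bounded. If $D\supset K$ is a disk centered at $0$, then $\varphi=T\chi_{D\setminus K}+\frac\ell2T\mu$ on $\Omega$. The first term belongs to $R(K)$. We approximate $T\mu$ by Vitushkin's localization method.

Take a smooth partition of unity $\{\psi_j\}$ subordinate to disks $D_j=B_\delta(z_j)$ centered on a grid, with bounded overlap and $|\nabla\psi_j|\le C/\delta$. Put $\sigma_j=\psi_j\mu$ and $m_j=\|\sigma_j\|$. By Lemma \ref{dens}, $\mu(B_r(z))\le Cr$. Also $T\sigma_j=\psi_jT\mu-T(\bar\p\psi_j\,T\mu)$ is bounded by $C$. So $c^2(\sigma_j)\le Cm_j$ by (C).

Restrict $\sigma_j$ to a compact subset of $\Gamma\cap D_j$ carrying at least half its mass, and push it forward by $z\mapsto z+s\nu(z)$. By Theorem \ref{main}(ii), for small $s>0$ this map is $2$-bi-Lipschitz and its image lies in $D_j\setminus K$. The circumradii of triples in the image are bounded below uniformly in $s$, so the value of $c^2$ is continuous at $s=0$. By (C) there is a measure $\tau_j\ge0$, compactly supported in $D_j\setminus K$, with $\|\tau_j\|=m_j$ and $|T\tau_j|\le C$.

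The function $T(\tau_j-\sigma_j)$ is bounded by $C$. Since the two masses agree, it is also bounded by $C\delta m_j|z-z_j|^{-2}$ for $|z-z_j|\ge2\delta$. Hence, for a.e.\ $z$,
$$\Big|\sum_jT\tau_j(z)-T\mu(z)\Big|\le C+C\delta\int_{|\zeta-z|\ge\delta}\frac{d\mu(\zeta)}{|\zeta-z|^2}\le C.$$
For fixed $z\in\Omega$ and small $\delta$, the left side is at most $C\delta\|\mu\|\operatorname{dist}(z,\p K)^{-2}$. Finally, $\sum_jT\tau_j\in R(K)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{criterion}]
By the Hahn--Banach theorem, we must show that $|\int\bar z\,dm|\le\ell\|m\|$ for every measure $m$ on $X$ that annihilates $R(X)$. Since $|X\setminus K|=0$, we have $Tm=0$ a.e.\ off $K$. So $m$ is supported on $K$ and annihilates $R(K)$.

Let $\varphi_k$ be the sequence from Lemma \ref{approx}. Passing to a subsequence, let $\tilde\varphi$ be its weak-$*$ limit in $L^\infty(|m|)$. Then $\int\tilde\varphi\,dm=0$, and it suffices to prove that $|\bar z-\tilde\varphi|\le\ell$ holds $|m|$-a.e.

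Fix $z_0\in K$ and $\delta>0$, and let $Y=K\cap\overline{B_\delta(z_0)}$. By Theorem \ref{main}, $|\p Y|=0$. So (B) gives $g_k\in R(Y)$ with $|g_k|\le\ell+\delta$ and $g_k\to\varphi-\bar z_0$ a.e.\ on $Y$. Take $\psi\in C_c^\infty(B_\delta(z_0))$ equal to $1$ on $B_{\delta/2}(z_0)$. The measure $m'=\bar\p(\psi\,Tm)$ is supported on $Y$, and $Tm'=\psi\,Tm$ vanishes off $Y$. By (A) and dominated convergence,
$$(\varphi_k-\bar z_0-g_k)\,m'=\bar\p\big[(\varphi_k-\bar z_0-g_k)\,\psi\,Tm\big]\to0$$
as distributions. On $B_{\delta/2}(z_0)$ we have $m'=m$, so $g_km\to(\tilde\varphi-\bar z_0)m$ there. Hence $|\tilde\varphi-\bar z_0|\le\ell+\delta$, and so $|\tilde\varphi-\bar z|\le\ell+2\delta$, $|m|$-a.e.\ in this disk. Cover $K$ by finitely many such disks and let $\delta\to0$.
\end{proof}

\subsection{Finitely connected sets}

\begin{proof}[Proof of Theorem \ref{finite}]
Each component of $\CC\setminus K$ contains a component of $\CC\setminus X$. So there are finitely many of them, say $U_1,\dots,U_N$. We have $\p K=\bigcup\p U_i$, and $w$ is constant on each $\overline{U_i}$.

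\emph{Step 1: a lower bound for length.} Let $x\in\p U_i$ and let $r$ be small. Every circle $\p B_s(x)$ with $s<r$ meets $U_i$ in a nonempty open set. By Lemma \ref{dens}, the radii $s<r$ for which this circle meets $K$ in positive length form a set of measure at least $cr$. On each such circle $\chi_K$ has variation at least $2$. Slicing gives
\begin{equation}\label{lower}
\mu(B_r(x))\ge cr\qquad(x\in\p K,\ r\text{ small}).
\end{equation}
We saw in the proof of Theorem \ref{main} that $\mu(B_r(x))=o(r)$ for $\HH^1$-a.e.\ $x\in\Sigma$. Therefore $\HH^1(\Sigma)=0$.

\emph{Step 2: blow-ups at a singular point.} Let $0\in\Sigma$, and add a constant so that $w(0)=0$. Choose a disk $D$ centered at $0$ that contains no $U_i$ and meets only those $\overline{U_i}$ that contain $0$. Then $w=0$ on $\p K\cap D$, so Weiss's argument \cite{We} is available. Testing \eqref{S3} with radial fields, and testing \eqref{S2} with $w$, gives for a.e.\ small $r$
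\begin{align*}
r\int_{\p B_r}(|\nabla w|^2+\chi)&=2r\int_{\p B_r}(\p_rw)^2+2\int_{B_r}\chi+O(r^3),\\
\int_{B_r}|\nabla w|^2&=\int_{\p B_r}w\,\p_rw+O(r^3).
\end{align*}
Consequently
$$\frac d{dr}\left(\frac1{r^2}\int_{B_r}(|\nabla w|^2+\chi)-\frac1{r^3}\int_{\p B_r}w^2\right)=\frac2{r^2}\int_{\p B_r}\Big(\p_rw-\frac wr\Big)^2+O(1).$$
The quantity being differentiated is bounded. So $|x|^{-4}(x\cdot\nabla w-w)^2$ is integrable near $0$, and every blow-up $w_0$ is homogeneous of degree one. Also $w_0\mu_0=0$, so $w_0$ is harmonic where it is nonzero. Each component of $\{w_0\ne0\}$ is therefore a half-plane, and
$$w_0=a(x\cdot e)^++b(-x\cdot e)^+,\qquad\mu_0=(a+b)\,\HH^1|_{\{x\cdot e=0\}}$$
for some $a,b\in\RR$ and some unit vector $e$.

By \eqref{S2}, $\chi_0$ is constant on each of the two half-planes. If it vanished on one of them, Lemma \ref{half} and Theorem \ref{flat} would give $0\in\Gamma$. Hence $\chi_0\equiv1$. Now \eqref{S3} gives $a^2=b^2$, and \eqref{lower} gives $a+b\ge c$. So every blow-up has the form $a|x\cdot e|$ with $a\ge c$.

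\emph{Step 3: the two sides are separated.} Let $r_k=2^{-k}$. By Step 2 there are $a_k\ge c$ and unit vectors $e_k$ such that $w(r_kx)/r_k-a_k|x\cdot e_k|\to0$ locally uniformly. Comparing consecutive scales, we can choose the signs so that $e_{k+1}-e_k\to0$. By Theorem \ref{interior}, for each $\eta>0$ and all large $k$,
\begin{equation}\label{caps}
\{x:\ |x|<r_k/\eta,\ \pm x\cdot e_k>\eta r_k\}\subset\Omega\cap D.
\end{equation}
Thus, for a large $k_0$, the polygonal path $\gamma$ through the points $r_ke_k$, $k\ge k_0$, lies in $\Omega\cap D$, and so does $-\gamma$. Let $\Omega^\pm$ be the component of $\Omega\cap D$ that contains $\pm\gamma$. We claim that $\Omega^+\ne\Omega^-$.

Otherwise, join the outer ends of $\gamma$ and $-\gamma$ by a path in $\Omega\cap D$. This path stays away from $0$. Together with $\gamma$, $-\gamma$ and the point $0$, it forms a closed curve $\Lambda\subset K\cap D$.

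For large $k$, the two disks of radius $r_k/4$ centered at $\pm\frac34r_k\,ie_k$ do not meet $\Lambda$. Their centers are joined by a semicircle that crosses $\Lambda$ exactly once, transversally. So $\Lambda$ has nonzero winding number about one of these disks. By Step 2 both disks have positive $\mu$-measure, so both contain points outside $K$. Thus $\Lambda$ has nonzero winding number about a point of some $U_i$, and hence about every point of $U_i$. This forces $U_i\subset D$, contrary to the choice of $D$.

\emph{Step 4: each side is a solution.} Let $A$ be any union of components of $\Omega\cap D$. Since $w=0$ on $\p A\cap D$, the function $w\chi_A$ is Lipschitz in $D$, with gradient $\chi_A\nabla w$. By Theorem \ref{main}(ii), in $D\setminus\Sigma$ we have
$$D\chi_A=-\nu\,\HH^1|_{\Gamma\cap\p A},\qquad\Delta(w\chi_A)+h\chi_A=\HH^1|_{\Gamma\cap\p A}.$$
Since $\HH^1(\Sigma)=0$, there are cutoff functions that vanish near $\Sigma$, tend to $1$ off $\Sigma$, and have gradients tending to $0$ in $L^1$. As $\chi_A$ and $\chi_A\nabla w$ are bounded, both identities extend to $D$. By Lemma \ref{station}, $(w\chi_A,A)$ is a solution in $D$.

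Pass to a subsequence with $e_k\to e$. By \eqref{caps}, the sets $\Omega^\pm/r_k$ converge to the half-planes $\{\pm x\cdot e>0\}$. By Lemma \ref{half} and Theorem \ref{flat}, each $\Omega^\pm$ is bounded near $0$ by an analytic arc orthogonal to $e$ at $0$. The union of the other components of $\Omega\cap D$ has lower density zero at $0$. By Lemma \ref{dens} it misses a neighborhood of $0$.

Hence $K=\overline{\Omega^+}\cup\overline{\Omega^-}$ near $0$. The two arcs do not coincide, since $0\in\p K$. Being analytic, they meet only at $0$ in a small neighborhood. In particular $0$ is isolated in the compact set $\Sigma$, so $\Sigma$ is finite.

Finally, if $X$ is the closure of a domain bounded by finitely many disjoint Jordan curves, then $K=X$ and $\p K$ is a topological one-dimensional manifold. It has no contact points, so $\Sigma$ is empty.
\end{proof}

\section{Infinitely connected extremal sets}\label{inf}

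The construction adapts Hashin's assemblage of coated spheres \cite{Ha}. In the plane, the approximating fields are conjugates of the partial sums of Wolff's series \cite{Wo}.

\begin{proof}[Proof of Theorem \ref{examples}]
For $R>0$, the function $s\mapsto s-R^ns^{1-n}$ increases from $-\infty$ to $\infty$ on $(0,\infty)$. Let $R^-<R<R^+$ be the points where it equals $-\ell$ and $\ell$. Thus
\begin{equation}\label{radii}
(R^-)^n+\ell(R^-)^{n-1}=R^n=(R^+)^n-\ell(R^+)^{n-1}.
\end{equation}
Take a ball $B=B_R(0)\supset Z$. By Vitali's theorem there are balls $D_j=B_{R_j}(a_j)$, with disjoint closures contained in $B\setminus Z$, that cover almost all of $B$. Put
$$X=\overline{B_{R^+}(0)}\setminus\bigcup_jB_{R_j^-}(a_j).$$
This is a decreasing intersection of compact connected sets, so it is compact and connected. Since $\sum R_j^n=R^n$, \eqref{radii} gives
$$(R^+)^n-\sum_j(R_j^-)^n=\ell\Big((R^+)^{n-1}+\sum_j(R_j^-)^{n-1}\Big).$$
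The perimeter of $X$ is at most the total area of the spheres involved. Hence $P(X)<\infty$ and $n|X|/P(X)\ge\ell$. It remains to show that $\lambda(X)\le\ell$.

Let $k(x)=x/(|B_1||x|^n)$ and $p_j(x)=R_j^n(x-a_j)/|x-a_j|^n$. The field $p_j$ is harmonic near $X$. By Newton's theorem, $k*\chi_{D_j}$ equals $x-a_j$ in $D_j$ and $p_j$ outside $D_j$. With $A_N=B\setminus\bigcup_{j\le N}D_j$, we have
$$x-\sum_{j\le N}p_j=\big(x-k*\chi_B\big)+\sum_{j\le N}\big(k*\chi_{D_j}-p_j\big)+k*\chi_{A_N}.$$
The first term on the right vanishes in $B$, and the $j$-th term of the sum vanishes outside $D_j$. By the choice of $R^+$ and $R_j^-$, each of these terms has modulus at most $\ell$ on $X$. The last term is at most $C|A_N|^{1/n}$, which tends to $0$. Hence $\lambda(X)\le\ell$, and $X$ is extremal with $\lambda(X)=\ell$.

Let $z\in Z$. No $\overline{D_j}$ contains $z$, and the balls $D_j$ cover almost all of $B$. So every neighborhood of $z$ meets infinitely many of them, and therefore contains infinitely many of them. Thus $z\in\p K$, and holes accumulate at $z$. By Theorem \ref{main}(ii), $z\notin\Gamma$. Hence $Z\subset\Sigma$.
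\end{proof}

\section{Concluding remarks}\label{concl}

(I) Theorems \ref{criterion} and \ref{main} characterize the planar extremal sets and give their local structure, but they do not list them. For finite connectivity, Theorem \ref{finite} reduces that task to the classical problem \eqref{bvp} with analytic boundaries, possibly touching at finitely many points.

(II) We do not know whether \eqref{grad} is sufficient for $n\ge3$. Our proof in the plane uses Davie's theorem, which depends on the fact that $R(K)$ is an algebra.

(III) For $n\ge3$ the Bernoulli problem has singular stationary cones \cite{AC}, so we do not expect Theorem \ref{finite} to extend as it stands. It is open whether such a cone occurs in an extremal set with finitely many holes, and whether $\HH^{n-1}(\Sigma)=0$ for every such set.

\begin{thebibliography}{99}

\bibitem{ABKT} A. Abanov, C. B\'en\'eteau, D. Khavinson and R. Teodorescu, \emph{A free boundary problem associated with the isoperimetric inequality}, J. Anal. Math. 139 (2019); arXiv:1601.03885.

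\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.

\bibitem{APR} L. Ambrosio, A. C. Ponce and R. Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. 36 (2020); arXiv:1810.03924.

\bibitem{CFM} A. Cerezo, I. Fern\'andez and P. Mira, \emph{On the classification of Serrin planar domains}, arXiv:2601.09649.

\bibitem{Da} A. M. Davie, \emph{Bounded limits of analytic functions}, Proc. Amer. Math. Soc. 32 (1972), 127--133.

\bibitem{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem{FZ} A. Figalli and Y. R.-Y. Zhang, \emph{Serrin's overdetermined problem in rough domains}, J. Eur. Math. Soc. (2025).

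\bibitem{Gam} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{GG} T. W. Gamelin and J. Garnett, \emph{Bounded approximation by rational functions}, Pacific J. Math. 45 (1973), 129--150.

\bibitem{GaKh} T. W. Gamelin and D. Khavinson, \emph{The isoperimetric inequality and rational approximation}, Amer. Math. Monthly 96 (1989), 18--30.

\bibitem{GGS} S. J. Gardiner, M. Ghergu and T. Sj\"odin, \emph{Analytic content and the isoperimetric inequality in higher dimensions}, J. Funct. Anal. 275 (2018), 2284--2298.

\bibitem{GuKh} B. Gustafsson and D. Khavinson, \emph{On approximation by harmonic vector fields}, Houston J. Math. 20 (1994), 75--92.

\bibitem{Ha} Z. Hashin, \emph{The elastic moduli of heterogeneous materials}, J. Appl. Mech. 29 (1962), 143--150.

\bibitem{KS} N. Kamburov and L. Sciaraffia, \emph{Nontrivial solutions to Serrin's problem in annular domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021); arXiv:1902.10587.

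\bibitem{Kh84} D. Khavinson, \emph{Annihilating measures of the algebra $R(X)$}, J. Funct. Anal. 58 (1984), 175--193.

\bibitem{K87} D. Khavinson, \emph{Symmetry and uniform approximation by analytic functions}, Proc. Amer. Math. Soc. 101 (1987), 475--483.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa (4) 4 (1977), 373--391.

\bibitem{KW} D. Kriventsov and G. S. Weiss, \emph{Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries}, arXiv:2306.10131.

\bibitem{SS} E. Sandier and S. Serfaty, \emph{Limiting vorticities for the Ginzburg--Landau equations}, Duke Math. J. 117 (2003), 403--446.

\bibitem{To} X. Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.

\bibitem{We} G. S. Weiss, \emph{Partial regularity for weak solutions of an elliptic free boundary problem}, Comm. Partial Differential Equations 23 (1998), 439--455.

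\bibitem{Wo} J. Wolff, \emph{Sur les s\'eries $\sum A_k/(z-\alpha_k)$}, C. R. Acad. Sci. Paris 173 (1921).

\bibitem{Zh} Y. R.-Y. Zhang, \emph{Serrin's overdetermined theorem and weak Bernoulli laws without Alt--Caffarelli regularity}, arXiv:2605.02034.

\end{thebibliography}

\end{document}
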